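\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Memory}{\textsc{Memory}}
\newcommand{\TwoChoice}{\textsc{Two-Choice}}

\title{Balanced Allocations with Memory:\\ The Exact Constant and Arbitrary Sampling Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \Memory{} process allocates $m$ balls into $n$ bins, placing each ball in the lighter of one sampled bin and one cached bin. Los, Sauerwald and Sylvester proved that its gap (maximum minus average load) is $\Oh(\log\log n)$ for every $m$, provided that all sampling probabilities lie in $[\frac1{an},\frac bn]$ for constants $a,b$. They asked for the leading constant, and for the gap under more skewed distributions such as power laws.

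We answer both questions. For all $m$ and all $a,b\ge1$, which may depend on $n$, the gap is at most $\frac{\log\log n}{2\log\phi}+\Oh(a\log(2b))$ with high probability, where $\phi$ is the golden ratio. Up to an additive constant, the first term is a lower bound for \emph{every} sampling distribution and every $m\ge n$. The second term has the optimal order for all $a,b\ge2$. Further, for every sampling distribution with full support, we give an explicit formula that determines the long-run expected gap up to absolute constant factors. Finally, we find the leading constant for any constant number of samples and any constant cache size.
\end{abstract}

\section{Introduction}

In the balanced allocations framework, $m$ balls arrive one at a time and each must be placed in one of $n$ bins after inspecting only a few of them. Performance is measured by $\Gap(m)$, the difference between the maximum and the average load. Azar, Broder, Karlin and Upfal~\cite{ABKU99} showed that \TwoChoice, which takes the lighter of two uniform samples, has gap $\log_2\log n\pm\Oh(1)$ with high probability (w.h.p.) for $m=n$. Berenbrink, Czumaj, Steger and V\"ocking~\cite{BCSV06} proved the same for the heavily loaded case $m\ge n$.

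\paragraph{Memory Setting.} The \Memory{} process of Shah and Prabhakar~\cite{SP02} replaces the second sample by a bin remembered from the previous step. Let $\phi:=(1+\sqrt5)/2$. For $m=n$ and uniform sampling, Mitzenmacher, Prabhakar and Shah~\cite{MPS02} showed that the gap is $\log_{\phi^2}\log n+\Oh(1)$ w.h.p. This is about $1.04\log\log n$, against $1.44\log\log n$ for \TwoChoice. In the heavily loaded case, Los, Sauerwald and Sylvester first obtained a bound of $\Oh(\log n)$~\cite{LSS22}, and then the order $\Theta(\log\log n)$~\cite{LSS23}.

\paragraph{Heterogeneous Bins.} A sampling distribution $s=(s_1,\dots,s_n)$ is \emph{$(a,b)$-biased} if $\frac1{an}\le s_i\le\frac bn$ for all $i$. Wieder~\cite{W07} showed that the gap of \TwoChoice{} can diverge with $m$ once $a$ and $b$ are large enough constants. The main theorem of~\cite{LSS23} states that \Memory{} has gap at most $\kappa(a,b)\cdot\log\log n$ w.h.p., for all constants $a,b$ and all $m$. For an arbitrary distribution, the same paper proves the bound $n^8/s_{\min}^{10}$, where $s_{\min}:=\min_i s_i$. To our knowledge, neither bound has been improved since. The leading constant and the gap under power laws are both listed there as open problems.

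\subsection{Our Results}

Logarithms are natural unless a base is shown. We assume throughout that $n$ exceeds a threshold, which may depend on the fixed parameters $\gamma,\beta,d,D$ below but never on $a$, $b$, $s$ or $m$.

Our main result shows that a constant bias does not affect the coefficient of $\log\log n$, and it allows any $a$ and $b$.

\begin{thm}\label{thm:upper}
For every $\gamma\ge1$ there is a constant $\kappa:=\kappa(\gamma)$ with the following property. Consider the \Memory{} process with an $(a,b)$-biased sampling distribution, where $a,b\ge1$ may depend on $n$. Then for every step $m\ge1$,
\[
\Pro{\Gap(m)\le\log_{\phi^2}\log n+\kappa\cdot a\log(2b)}\ge1-n^{-\gamma}.
\]
\end{thm}

The first term is needed whatever the sampling distribution.

\begin{thm}\label{thm:lower}
There is an absolute constant $\kappa$ such that for the \Memory{} process with any sampling distribution and every step $m\ge n$,
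\[
\Pro{\Gap(m)\ge\log_{\phi^2}\log n-\kappa}\ge1-e^{-n^{1/3}}.
\]
\end{thm}

So for constant $a,b$ and all $m\ge n$, w.h.p.\ $\Gap(m)=\frac{\log\log n}{2\log\phi}\pm\Oh(1)$. For large $m$ this was not known even for uniform sampling. It shows that \Memory{} with one \emph{biased} sample per ball beats \TwoChoice{} with two uniform samples. The second term in Theorem~\ref{thm:upper} is also needed, on top of the first.

\begin{thm}\label{thm:ab}
There are absolute constants $\epsilon,\kappa>0$ such that for all $a\ge2$ and $2\le b\le n$, some $(a,b)$-biased sampling distribution satisfies, for all sufficiently large $m$,
\[
\Pro{\Gap(m)\ge\log_{\phi^2}\log n+\epsilon\cdot a\log b-\kappa}\ge\epsilon.
\]
\end{thm}

Taking $b=n$, Theorem~\ref{thm:upper} replaces the bound $n^8/s_{\min}^{10}$ of~\cite{LSS23} by $\Oh(\frac{\log n}{n s_{\min}})$. Our next result goes beyond worst-case bounds. Label the bins so that $s_1\ge\dots\ge s_n>0$, and define
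\[
G(s):=\sum_{j=1}^{n-1}\Big(\frac1j-\frac1n\Big)\cdot\frac{1}{\log\frac1{s_1+\dots+s_j}}.
\]

\begin{thm}\label{thm:general}
There are absolute constants $\epsilon,\kappa>0$ such that the \Memory{} process with any sampling distribution $s$ of full support satisfies:
\begin{enumerate}
\item[(i)] $\Pro{\Gap(m)>\kappa z\cdot G(s)}\le e^{-z}$ for all $m\ge1$ and $z\ge1$;
\item[(ii)] $\Ex{\Gap(m)}\ge\epsilon\cdot G(s)$ for all sufficiently large $m$.
\end{enumerate}
In particular, $\Ex{\Gap(m)}=\Theta(G(s))$ for all sufficiently large $m$.
\end{thm}

\begin{cor}\label{cor:power}
Let $s_i$ be proportional to $i^{-\beta}$ for a constant $\beta\ge0$. For all sufficiently large $m$, the expected gap is $\Theta(\log\log n)$ if $\beta<1$, it is $\Theta(\log n\cdot\log\log n)$ if $\beta=1$, and it is $\Theta(n^{\beta-1})$ if $\beta>1$.
\end{cor}

Finally, we consider $(d,D)$-\Memory, which takes $d$ samples per step and caches $D$ bins.

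\begin{thm}\label{thm:dD}
Fix integers $d,D\ge1$ and let
\[
f:=\tfrac12\Big(dD+d+1+\sqrt{(dD+d+1)^2-4d}\Big).
\]
Theorems~\ref{thm:upper} and~\ref{thm:lower} hold for $(d,D)$-\Memory{} with $\log_f\log n$ in place of $\log_{\phi^2}\log n$, and with $\kappa$ also depending on $d$ and $D$.
\end{thm}

For $D=1$ this is the constant found in~\cite{MPS02} for the lightly loaded case. For $D\ge2$ we do not know of an earlier determination, even for $m=n$.

\subsection{Challenges and Techniques}

Layered induction~\cite{ABKU99} bounds the number of balls above a level by the number of steps times the probability of a high allocation. For $m\gg n$ there are too many steps for this to work. The proof in~\cite{LSS23} therefore follows a hierarchy of potential functions through time, and each of its layers costs a large constant number of levels.

We instead give each level $k$ its own clock, which ticks only when the cached bin has load at least $k$. Suppose a bin below level $k$ is sampled on a tick. Then the clock stops, and it cannot restart until a new bin has reached level $k$. On its own clock, each level is therefore filled at least as fast as a coupon collector would fill it, however large $m$ is. No potential function or mixing argument is needed for the upper bounds. The clock also takes the place of $m$ in the layered induction, which can then advance one level at a time.

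\subsection{Further Related Work}

The Fibonacci recursion behind the constant $\phi^2$ is due to~\cite{MPS02}, and a queueing version was analyzed by Luczak and Norris~\cite{LN13}. The same constant arises in V\"ocking's asymmetric protocol~\cite{V99}, whose heavily loaded case is treated in~\cite{BCSV06}. From~\cite{BCSV06} we take the idea of bounding the balls above the average through the holes below it. Forcing the cache upwards by a sequence of suitable samples is the idea behind the $\Omega(\log\log n)$ lower bound in~\cite{LSS23}. For later developments of the potential function method, see~\cite{LS23}.

\subsection{Road Map}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:outline} outlines the proof of Theorem~\ref{thm:upper}. The base case is proved in Section~\ref{sec:base} and the induction in Section~\ref{sec:induction}. Section~\ref{sec:general} gives the upper bound for arbitrary distributions, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:dD} the extension to $(d,D)$-\Memory. We conclude in Section~\ref{sec:conclusions}. The standard tools we use are stated in Appendix~\ref{sec:tools}.

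\section{Notation}\label{sec:notation}

\subsection{Basic Definitions}

Let $x_i^t$ be the load of bin $i$ after $t$ steps, with $x^0=0$, and let $y_i^t:=x_i^t-t/n$. Thus $\Gap(t)=\max_i y_i^t$. The \emph{height} of a ball is the load of its bin just after it is placed. We write
\[
\Delta^t:=\sum_{i}(y_i^t)^+=\sum_i(-y_i^t)^+ .
\]
Bins are labeled so that $s_1\ge\dots\ge s_n$, and they are never relabeled. Except in Section~\ref{sec:boost}, we assume $s_n>0$. For a set $F$ of bins let $s(F):=\sum_{i\in F}s_i$. For $1\le j\le n-1$ define
\[
\rho_j:=s_1+\dots+s_j,\qquad \sigma_j:=1-\rho_j,\qquad \lambda_j:=\log\frac1{\rho_j},\qquad A:=\frac1{n^2}\sum_{j=1}^{n-1}\frac{n-j}{\sigma_j}.
\]
Any set of at most $j$ bins has mass at most $\rho_j$. Since $\rho_j\ge j/n$, we have $A\ge1/2$.

\subsection{Processes}

We use the definition of~\cite{LSS23}, writing $c^t$ for the cached bin after step $t$.

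\begin{framed}
\noindent\underline{\Memory{} Process:} In step $t\ge1$, sample a bin $i$ from $s$ and let $c:=c^{t-1}$.
\begin{itemize}\itemsep0pt
\item If $t=1$ or $x_i^{t-1}<x_c^{t-1}$, allocate to $i$ and set $c^t:=i$.
\item If $x_i^{t-1}=x_c^{t-1}$, allocate to $i$ and set $c^t:=c$.
\item If $x_i^{t-1}>x_c^{t-1}$, allocate to $c$ and set $c^t:=c$.
\end{itemize}
\end{framed}

Let $\chi^t$ be the load of $c^t$ after step $t$, with $\chi^0:=0$. Call the sampled bin and the cached bin the \emph{candidates} of a step. The rule has two properties:
\begin{enumerate}\itemsep0pt
\item[(P1)] The ball goes to a least loaded candidate, and ties favor a sampled bin.
\item[(P2)] $\chi^t$ is the least load among the candidates of step $t$ after the allocation.
\end{enumerate}

\subsection{Levels and Clocks}

For an integer $k$, let
\[
S_k^t:=\{i:x_i^t\ge k\},\qquad N_k^t:=|S_k^t|,\qquad U_k^t:=\sum_i(x_i^t-k)^+ .
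\]
The sets $S_k^t$ grow with $t$, and for $k\ge0$ the quantity $U_k^t$ counts the balls of height greater than $k$. For every integer $h\ge1$,
\begin{equation}\label{eq:basic}
U_{k-1}^t=U_k^t+N_k^t,\qquad h\cdot N_{k+h}^t\le U_k^t,\qquad U_k^t\ge t-kn .
\end{equation}
Step $t$ is \emph{$k$-active} if $\chi^{t-1}\ge k$. A $k$-active step is a \emph{hit} at level $k$ if its sample lies in $S_k^{t-1}$, and a \emph{miss} otherwise. The \emph{clock} $V_k^t$ is the number of $k$-active steps among the first $t$. We let the process run forever, also beyond step $m$.

\section{Outline of the Proof of Theorem~\ref{thm:upper}}\label{sec:outline}

\paragraph{Base Case.} While $N_k=j$, each $k$-active step is a miss with probability at least $\sigma_j$, and at most one miss can occur. This bounds the clock in terms of $N_k$. Below the average, the clock is large by~\eqref{eq:basic}, so few bins can be left behind, and we obtain $\Delta^m=\Oh(an)$. Above the average, the same bound shows that $N_k$ halves every $\Oh(a)$ levels. After $\Oh(a\log(2b))$ levels, both $N_k$ and $V_k$ are small fractions of $n/b$.

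\paragraph{Layered Induction.} Suppose $N_k\le p\cdot n/b$ and $V_k\le q\cdot n/b$. A bin reaches level $k+1$ only through a hit at level $k$, so the next level has $p'\approx pq$. The cache enters level $k+1$ only in a $k$-active step that samples $S_{k+1}$ or the cached bin, and it leaves again quickly, so $q'\approx p'q$. Each level thus performs two steps of the Fibonacci recursion on the exponents. After $\log_{\phi^2}\log n$ levels $p$ is polynomially small, and $\Oh(1)$ further levels suffice.

\section{Proof of the Base Case}\label{sec:base}

\subsection{The Clock of a Level}

\begin{lem}\label{lem:clock}
For every level $k\ge0$ the following hold.
\begin{enumerate}\itemsep0pt
\item[(i)] $U_k^t$ is the number of hits at level $k$ among the first $t$ steps.
\item[(ii)] If step $t$ is a miss at level $k$ and step $t'>t$ is $k$-active, then $1\le N_k^{t-1}<N_k^{t'-1}$.
\item[(iii)] $U_k^t\le V_k^t\le U_k^t+N_k^t=U_{k-1}^t$.
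\end{enumerate}
\end{lem}

\begin{proof}
By (P1), a ball has height greater than $k$ exactly when all candidates have load at least $k$. This is (i).

For (ii), the cached bin lies in $S_k^{t-1}$, so $N_k^{t-1}\ge1$. We may take $t'$ to be the first $k$-active step after $t$. Step $t'-1$ is either the miss or not $k$-active, so one of its candidates has load below $k$. By (P2), all its candidates have load at least $k$ afterwards. Hence a bin joins $S_k$ in step $t'-1\ge t$.

By (ii), the values of $N_k$ just before the misses are distinct positive integers. So there are at most $N_k^t$ misses up to step $t$, which gives (iii).
\end{proof}

\begin{lem}\label{lem:coupon}
Let $k\ge0$, $1\le j\le n-1$, $z\ge0$ and $\tau_j:=\sum_{h=1}^j1/\sigma_h$. Then for every $m$,
\[
\Pro{N_k^m\le j\ \text{ and }\ V_k^m\ge2\tau_j+2z/\sigma_j}\le e^{-z}.
\]
In particular, for reals $1\le z\le w\le n-1$,
\begin{equation}\label{eq:coupon}
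\Pro{N_k^m\le w\ \text{ and }\ V_k^m\ge4w/\sigma_{\lfloor w\rfloor}}\le e^{-z}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $k\ge1$, since $N_0^m=n$. Let $Y_h$ be the number of $k$-active steps $t$ with $N_k^{t-1}=h$. Each such step is a miss with conditional probability at least $\sigma_h$, and by Lemma~\ref{lem:clock}(ii) a miss is the last such step. So, given the history until $N_k$ reaches $h$, the variable $Y_h$ is dominated by a geometric variable $Y$ on $\{1,2,\dots\}$ with success probability $\sigma_h$. This history determines $Y_1,\dots,Y_{h-1}$. For $\alpha:=\sigma_j/2$ and $h\le j$ we have $\alpha\le\sigma_h/2$, so
\[
\Ex{e^{\alpha Y}}=\frac{\sigma_h}{\sigma_h-1+e^{-\alpha}}\le\frac{\sigma_h}{\sigma_h-\alpha}\le e^{2\alpha/\sigma_h}.
\]
Hence $\Ex{e^{\alpha(Y_1+\dots+Y_j)}}\le e^{2\alpha\tau_j}$. If $N_k^m\le j$ then $V_k^m\le Y_1+\dots+Y_j$, and Markov's inequality gives the first claim. The second follows from $\tau_j\le j/\sigma_j$.
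\end{proof}

\subsection{Below and Above the Average}

\begin{lem}\label{lem:holes}
For every $m\ge1$ and $z\ge0$, with probability at least $1-e^{-z}$,
\[
\Delta^m\le n+4nA+\frac{2z}{n}\sum_{j=1}^{n-1}\frac1{\sigma_j}\le(6+2z)\,nA .
\]
In particular, $\Ex{\Delta^m}\le8nA$.
\end{lem}

\begin{proof}
For $1\le j\le n-1$ let $v_j:=2\tau_j+2(z+n-j)/\sigma_j$ and $k_j:=\lfloor(m-v_j)/n\rfloor$. If $k_j\le0$ then $N_{k_j}^m=n$. Otherwise $V_{k_j}^m\ge U_{k_j}^m\ge m-nk_j\ge v_j$, so Lemma~\ref{lem:coupon} gives $\mathbf{Pr}[N_{k_j}^m\le j]\le e^{-z-(n-j)}$. These probabilities sum to at most $e^{-z}$.

If none of these events occurs, then for every $j$ the $(j+1)$-th heaviest bin has load at least $k_j>m/n-1-v_j/n$. The heaviest bin has load at least $m/n$. So $\Delta^m\le n+\frac1n\sum_jv_j$, and the first inequality follows from $\sum_j\tau_j=n^2A$. The second uses $A\ge1/2$.
\end{proof}

\begin{lem}[Base Case]\label{lem:base}
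Let $s$ be $(a,b)$-biased, let $z:=(\gamma+1)\log n$ and let $z\le w\le n/2$. For every $m$ there is a deterministic level $1\le k\le m/n+\Oh(a\log(n/w))$ such that, with probability at least $1-(2+\log_2n)e^{-z}$,
\[
N_k^m\le w\qquad\text{and}\qquad V_k^m<4w/\sigma_{\lfloor w\rfloor}\le8aw .
\]
\end{lem}

\begin{proof}
We have $\sigma_j\ge(n-j)/(an)$. Hence $A\le a$ and $\sum_j1/\sigma_j\le an(1+\log n)$. By Lemma~\ref{lem:holes}, $\Delta^m\le6an$ except with probability $e^{-z}$. In that case $N_{k_0}^m\le n/2$ for $k_0:=\lceil m/n+12a\rceil$.

Now fix a level $k$ and a real $z\le w'\le n/2$, so that $\sigma_{\lfloor w'\rfloor}\ge1/(2a)$. By~\eqref{eq:coupon}, except with probability $e^{-z}$, the bound $N_k^m\le w'$ implies $U_k^m\le V_k^m<8aw'$. By~\eqref{eq:basic} it then implies $N_{k+\lceil16a\rceil}^m\le w'/2$. Starting at $k_0$, apply this with $w'=n/2,n/4,\dots$ for as long as $w'>w$. This takes at most $\log_2(n/w)$ rounds. Finally apply~\eqref{eq:coupon} with $w$.
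\end{proof}

\section{Proof of the Layered Induction Step}\label{sec:induction}

Let $s$ be $(a,b)$-biased and put $\nu:=n/b$, so that any $j$ bins have mass at most $j/\nu$. Define the events
\[
\mathcal E_k(p,q):=\{N_k^m\le p\nu\ \text{ and }\ V_k^m\le q\nu\}.
\]

\begin{lem}[Induction Step]\label{lem:step}
Let $k\ge1$ and $0<p,q\le1/100$. Put $p':=100pq$ and $q':=100p'q$, and assume $q'\nu\ge n^{1/5}$. Then
\[
\Pro{\mathcal E_k(p,q)\setminus\mathcal E_{k+1}(p',q')}\le e^{-n^{1/6}}.
\]
\end{lem}

\begin{proof}
Note that $p'\nu\ge q'\nu\ge n^{1/5}$. We apply Lemma~\ref{lem:binomial} three times. On $\mathcal E_k(p,q)$, the bound $N_k^t\le p\nu$ holds for all $t\le m$, and at most $q\nu$ steps up to $m$ are $k$-active.

\emph{Hits.} While $N_k\le p\nu$, a $k$-active step is a hit with probability at most $p$. So, except with probability $2^{-p'\nu}$, we have $N_{k+1}^m\le U_k^m\le p'\nu$.

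\emph{Entries.} Call step $t$ an \emph{entry} if $\chi^{t-1}\le k<\chi^t$. By (P2), an entry is $k$-active, and its sample lies in $S_{k+1}^{t-1}\cup\{c^{t-1}\}$. Indeed, two distinct candidates of load at most $k$ cannot both be raised by one ball. While $N_{k+1}\le p'\nu$, a $k$-active step is therefore an entry with probability at most $p'+1/\nu\le2p'$. Since $q'\nu/8\ge6\cdot2p'q\nu$, there are at most $q'\nu/8$ entries up to step $m$, except with probability $2^{-q'\nu/8}$.

\emph{Exits.} Call a $(k+1)$-active step $t$ an \emph{exit} if its sample is outside $S_k^{t-1}$. After an exit $\chi^t\le k$, so there are never more exits than entries. While $N_k\le p\nu$, a $(k+1)$-active step is an exit with probability at least $1/2$. Except with probability $e^{-q'\nu/16}$, the first $\lceil q'\nu\rceil$ such steps contain more than $q'\nu/8$ exits. Together with the bound on entries, this forces $V_{k+1}^m\le q'\nu$.
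\end{proof}

The next lemma handles the last few levels. It holds for any sampling distribution.

\begin{lem}\label{lem:decay}
For all $k\ge1$, $\ell\ge0$, $1\le j\le n-1$ and $m\ge1$,
\[
\Ex{U_{k+\ell}^m\cdot\mathbf 1_{N_k^m\le j}}\le j\,\rho_j^{\ell+1}/\sigma_j .
\]
\end{lem}

\begin{proof}
Let $T$ be the minimum of $m$ and the first $t$ with $N_k^t>j$. For every $h\ge k$, an $h$-active step $t\le T$ is a hit with conditional probability at most $\rho_j$. So $\mathbf E[U_h^T]\le\rho_j\mathbf E[V_h^T]$.

By Lemma~\ref{lem:clock}(ii) there are at most $j$ misses at level $k$ up to step $T$. Hence $\mathbf E[U_k^T]\le\rho_j(\mathbf E[U_k^T]+j)$, that is, $\mathbf E[U_k^T]\le j\rho_j/\sigma_j$. For $h>k$, Lemma~\ref{lem:clock}(iii) gives $\mathbf E[U_h^T]\le\rho_j\mathbf E[U_{h-1}^T]$. Finally, $T=m$ whenever $N_k^m\le j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $z:=(\gamma+1)\log n$. If $b\ge n^{1/4}$, apply Lemma~\ref{lem:base} with $w=z$. Then $U_k^m<8az$, so the maximum load is at most $k+8az=m/n+\Oh(a\log n)$. This suffices, since $\log n\le4\log b$.

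Now let $b<n^{1/4}$. Define
\[
p_r:=\tfrac1{100}\exp(-\phi^{2r}),\qquad q_r:=\tfrac1{100}\exp(-\phi^{2r+1}).
\]
As $\phi^2=\phi+1$, we have $p_{r+1}=100p_rq_r$ and $q_{r+1}=100p_{r+1}q_r$. Apply Lemma~\ref{lem:base} with $w=q_0\nu/8$. Here $\sigma_{\lfloor w\rfloor}\ge1/2$, so we obtain $\mathcal E_k(p_0,q_0)$ for some $k\le m/n+\Oh(a\log(2b))$.

Let $r^*$ be the largest $r$ with $\phi^{2r+1}\le\frac12\log n$. Then $r^*\le\log_{\phi^2}\log n$, and $q_r\nu\ge n^{1/4}/100\ge n^{1/5}$ for $r\le r^*$. So $r^*$ applications of Lemma~\ref{lem:step} give $\mathcal E_{k+r^*}(p_{r^*},q_{r^*})$.

By the maximality of $r^*$ and $2\phi^3<9$, we have $p_{r^*}\le n^{-1/9}$. Apply Lemma~\ref{lem:decay} at level $k+r^*$ with $j:=\lfloor p_{r^*}\nu\rfloor$ and $\ell:=\lceil9(\gamma+2)\rceil$. Since $\rho_j\le n^{-1/9}$, it shows that $U_{k+r^*+\ell}^m=0$ except with probability $2n^{-\gamma-1}$. The maximum load is then at most $k+r^*+\ell$. The total failure probability is $\Oh(n^{-\gamma-1}\log n)\le n^{-\gamma}$.
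\end{proof}

\section{Proofs for Arbitrary Sampling Distributions}\label{sec:general}

We split $G:=G(s)$ into the part $A$, which is due to rarely sampled bins, and a part $B$, which is due to frequently sampled ones. Let
\[
j_r:=\lfloor ne^{-2^r}\rfloor\quad(r\ge-1),\qquad R:=\lfloor\log_2\log n\rfloor,\qquad B:=\sum_{r=0}^R\frac{2^r}{\lambda_{j_r}} .
\]
Then $j_{-1}>j_0>\dots>j_R>j_{R+1}=0$. Also $\lambda_{j_r}\le\log(n/j_r)\le2^{r+1}$, so $B\ge(R+1)/2$.

\begin{lem}\label{lem:split}
We have $G/3\le A+B\le14G$.
\end{lem}

\begin{proof}
The $j$-th term of $G$ is $\frac{n-j}{nj\lambda_j}$, and $\lambda_j$ decreases in $j$. Since $\lambda_j\ge\sigma_j$, the terms with $j>j_0$ sum to at most $eA$. The terms with $j_{r+1}<j\le j_r$ sum to at most $(1+2^r)/\lambda_{j_r}$. Hence $G\le eA+2B$.

Conversely, $\lambda_j\le(n-j)/j$ gives $G\ge1/2$, and $1/\sigma_j\le1+1/\lambda_j$ gives $A\le1/2+G\le2G$. For $0\le r\le R$, the terms with $j_r\le j\le j_{r-1}$ sum to at least
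\[
\frac1{3\lambda_{j_r}}\log\frac{j_{r-1}+1}{j_r}\ge\frac{2^r}{6\lambda_{j_r}} .
\]
Each term is used at most twice, so $B\le12G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
By Lemma~\ref{lem:holes}, $\Delta^m\le10znA$ except with probability $e^{-z-1}$. In that case $N_{k_0}^m\le n/3$ for $k_0:=\lceil m/n+30zA\rceil$, and so $N_{k_0}^m\le j_0$. For $0\le r\le R$ let
\[
w_r:=2^r+z+r+2,\qquad \ell_r:=\lceil w_r/\lambda_{j_r}\rceil,\qquad h_r:=\lceil1/\lambda_{j_r}\rceil,\qquad k_{r+1}:=k_r+\ell_r+h_r .
\]
Note that $h_r\ge\rho_{j_r}/\sigma_{j_r}$, because $\rho_j/\sigma_j=1/(e^{\lambda_j}-1)$. By~\eqref{eq:basic} and Lemma~\ref{lem:decay},
\[
\Ex{N_{k_{r+1}}^m\cdot\mathbf 1_{N_{k_r}^m\le j_r}}\le j_r\,\rho_{j_r}^{\ell_r}\le j_re^{-w_r}.
\]
Since $j_r/(j_{r+1}+1)\le e^{2^r}$, Markov's inequality gives
\[
\Pro{N_{k_r}^m\le j_r\ \text{ and }\ N_{k_{r+1}}^m>j_{r+1}}\le e^{-z-r-2}.
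\]
All failure probabilities together are at most $e^{-z}$. If no failure occurs, then $N_{k_{R+1}}^m=0$. Using $w_r+1\le5z2^r$ and Lemma~\ref{lem:split},
\[
\Gap(m)\le k_{R+1}-m/n\le1+30zA+2(R+1)+5zB=\Oh(zG).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power} (assuming Theorem~\ref{thm:general})]
The sum $\sum_j\frac{n-j}{nj\log(n/j)}$ is $\Theta(\log\log n)$, and it remains so when restricted to $j\ge\sqrt n$. Also $\lambda_j\ge\sigma_j$ always, and $\lambda_j=\Theta(\sigma_j)$ when $\rho_j=\Omega(1)$.

If $\beta<1$, then $\rho_j=\Oh((j/n)^{1-\beta})$ and $\sigma_j=\Omega((n-j)/n)$. So $\lambda_j=\Theta(\log(n/j))$ and $G=\Theta(\log\log n)$.

If $\beta=1$, then $\sigma_j=\Theta(\log(n/j)/\log n)$. The terms with $j<\sqrt n$ contribute $\Oh(\log n)$. The others have $\rho_j=\Omega(1)$ and contribute $\Theta(\log n\cdot\log\log n)$.

If $\beta>1$, then $\rho_1=\Omega(1)$ and $\sigma_j=\Theta(j^{1-\beta}(n-j)/n)$. So $G=\Theta(\sum_jj^{\beta-2})=\Theta(n^{\beta-1})$.
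\end{proof}

\section{Proofs of the Lower Bounds}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:boost}

We prove a stronger statement, which is also needed for Theorem~\ref{thm:ab}: many balls above any level force about $\log_{\phi^2}\log n$ further levels. Theorem~\ref{thm:lower} is the case $\theta=-1$, $\delta=1$, since $\sum_i(y_i^m+1)^+\ge n$ always holds.

\begin{lem}\label{lem:boost}
There is an absolute constant $C$ such that for every sampling distribution, every $m\ge1$, every $\theta\ge-m/n$ and every $\delta\in(0,1]$,
\[
\Pro{\sum_i(y_i^m-\theta)^+\ge\delta n\ \text{ and }\ \Gap(m)<\theta+\log_{\phi^2}\frac{\log n}{\log(e/\delta)}-C}\le e^{-n^{1/3}}.
\]
\end{lem}

\begin{proof}
The first condition implies $\Gap(m)>\theta$, so by taking $C\ge3$ we may assume $\delta\ge n^{-1/10}$. Let $k:=\lfloor m/n+\theta\rfloor$ and $u:=\lfloor\delta n/2\rfloor$. The first condition implies $U_k^m\ge2u$.

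\emph{Tokens.} Let $M:=\lceil24n^2/u\rceil$ and give bin $i$ exactly $\lfloor Ms_i\rfloor$ tokens. Whenever $i$ is sampled, we select at most one of its tokens, each with probability $1/(Ms_i)$. Thus in every step each token is selected with probability $1/M$.

\emph{Parameters.} Define $\xi$ by $e^{-\xi}=u^2/(300n^2)$, so that $\xi\le\log2700+2\log(1/\delta)$. Put
\[
p_r:=12\exp(-\xi\phi^{2r}),\qquad q_r:=12\exp(-\xi\phi^{2r+1}).
\]
Then $p_{r+1}=p_rq_r/12$ and $q_{r+1}=p_{r+1}q_r/12$. Also $q_0M\le p_0M\le u$. Let $r^*\ge0$ be the largest $r$ with $\xi\phi^{2r+1}\le\frac12\log n$. We have $q_rM\ge\sqrt n$ for $r\le r^*$, and
\[
r^*\ge\log_{\phi^2}\frac{\log n}{\log(e/\delta)}-\Oh(1).
\]

\emph{Stopping times.} Let $T_0$ be the step of the $u$-th hit at level $k$. Among the $(k+r)$-active steps after $T_r$, let $T_{r+1}$ be the $\lceil q_rM/2\rceil$-th and let $T_r'$ be the $\lceil q_rM\rceil$-th. All these times are finite, because $V_h^t\ge t-hn$ for every $h\ge0$. We show that with probability at least $1-e^{-n^{1/3}}$, for all $0\le r\le r^*$,
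\begin{equation}\label{eq:tokens}
\text{the bins in }S_{k+r}^{T_r}\text{ own at least }p_rM\text{ tokens, and }T_r'\le T_0'.
\end{equation}
This proves the lemma. Indeed, if $U_k^m\ge2u$, then at least $u$ hits occur in $(T_0,m]$. So $T_{r^*}\le T_{r^*}'\le T_0'\le m$, and some bin has load at least $k+r^*$ at step $m$.

\emph{The case $r=0$.} By Lemma~\ref{lem:clock}(iii), at most $u+n\le2n$ steps up to $T_0$ are $k$-active. While $s(S_k)<u/(12n)$, each is a hit with probability less than $u/(12n)$. By Lemma~\ref{lem:binomial}, $s(S_k^{T_0})\ge u/(12n)$ except with probability $2^{-u}$. These bins then own at least $Mu/(12n)-n\ge n\ge p_0M$ tokens.

\emph{From $r$ to $r+1$.} Let $\mathcal T$ be the set of tokens of the bins in $S_{k+r}^{T_r}$. In each $(k+r)$-active step in $(T_r,T_{r+1}]$, mark the selected token if it lies in $\mathcal T$. By the tie rule in (P1), its bin has load at least $k+r+1$ after the step. While fewer than $p_rM/2$ tokens are marked, each such step marks a new one with probability at least $p_r/2$. We have $(q_rM/2)(p_r/2)=3p_{r+1}M$ and $p_{r+1}\le p_r/2$. So by Lemma~\ref{lem:binomial}, at least $p_{r+1}M$ tokens get marked, except with probability $e^{-\sqrt n/8}$.

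At least $q_rM/3$ steps strictly between $T_{r+1}$ and $T_r'$ are $(k+r)$-active. Each of them samples a bin of $S_{k+r+1}$ with probability at least $p_{r+1}$, and in that case the following step is $(k+r+1)$-active by (P1) and (P2). Since $p_{r+1}q_rM/3=4q_{r+1}M$, this happens at least $2q_{r+1}M$ times, except with probability $e^{-\sqrt n/8}$. Then $T_{r+1}'\le T_r'$. A union bound over $r$ proves~\eqref{eq:tokens}.
\end{proof}

\subsection{The Stationary Process}

For $t\ge1$, the pair $(y^t,c^t)$ is a Markov chain on the countable set of reachable states. Call a state \emph{flat} if $y=0$. From any state we can reach a flat state by repeatedly sampling a least loaded bin. From a flat state with cache $c$ we can reach the flat state with any cache $c'$ in exactly $n$ steps: sample each bin once, with $c'$ last, and with $c$ first if $c\ne c'$. Every state that occurs after step $1$ can also be reached from a flat state. Hence the chain is irreducible, and it has period $n$ because $y^t$ determines $t$ modulo $n$.

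By Lemma~\ref{lem:holes} the laws of the chain are tight, so it is positive recurrent. Let $\mu$ be its stationary law. The average of the laws at steps $m-n+1,\dots,m$ converges to $\mu$ in total variation. So the bounds of Lemma~\ref{lem:holes}, Lemma~\ref{lem:boost} and Theorem~\ref{thm:lower} also hold under $\mu$. Conversely, the gap falls by at most $1$ over $n$ steps. Writing $g:=\mathbf E_\mu[\Gap]$, we obtain for every $\theta$,
\begin{equation}\label{eq:transfer}
\liminf_{m\to\infty}\Pro{\Gap(m)\ge\theta-1}\ge\mathbf{Pr}_\mu[\Gap\ge\theta],\qquad\liminf_{m\to\infty}\Ex{\Gap(m)}\ge g-1 .
\end{equation}

In the rest of this section the process starts from $\mu$, and loads are $x_i^t:=y_i^t+t/n$. As $y_i$ is integrable and stationary, each bin receives each ball with probability exactly $1/n$. If both the cached bin and the sample lie in a set $F$, then the ball goes to $F$. Therefore
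\begin{equation}\label{eq:cacheinF}
\Pro{c^t\in F}\le\frac{|F|}{n\,s(F)} .
\end{equation}

\subsection{Rarely Sampled Bins}

\begin{lem}\label{lem:rare}
We have $\mathbf E_\mu[\Delta]\ge nA/256$, and hence $g\ge A/256$.
\end{lem}

\begin{proof}
We first show that $\Pro{c^0=i}\le1/2$ for every bin $i$. A bin receives a ball whenever it enters the cache. So in each step, $i$ enters the cache with probability at most $1/n$, and by stationarity it leaves with the same probability. Let $w:=\lceil n^{2/3}\rceil$. Suppose that $c^0=i$, and that in the first $w$ steps $i$ neither leaves the cache nor receives a ball. Then each of these steps raises a sampled bin from load $x_i^0$ to $x_i^0+1$, so the $w$ samples are distinct. By Lemma~\ref{lem:birthday},
\[
\Pro{c^0=i}\le2w/n+e^{-w(w-1)/(2n)}\le1/2 .
\]

Let $t_i:=\lfloor1/(2s_i)\rfloor$. With probability at least $1/4$, we have $c^0\ne i$ and $i$ is not sampled in the first $t_i$ steps. Then $y_i^0-y_i^{t_i}=t_i/n$. Hence $2\,\mathbf E_\mu|y_i|\ge t_i/(4n)$. Using $\sum_i1/s_i\ge n^2$,
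\[
\mathbf E_\mu[\Delta]=\frac12\sum_i\mathbf E_\mu|y_i|\ge\frac1{16n}\sum_it_i\ge\frac1{64n}\sum_i\frac1{s_i}.
\]
Finally, $\sigma_{n-h}\ge\frac h2\,s_{n-\lfloor h/2\rfloor}$ gives the Hardy-type bound $n^2A=\sum_hh/\sigma_{n-h}\le4\sum_i1/s_i$. The bound on $g$ follows from $\Delta\le n\cdot\Gap$.
\end{proof}

\subsection{Frequently Sampled Bins}

A small set of bins receives few balls in the long run. So during a long run of samples from that set, most balls must go to the cached bin. The next lemma chains several such runs together.

\begin{lem}\label{lem:frequent}
Let $F_1,\dots,F_I$ be non-empty sets of bins and let $\ell_1,\dots,\ell_I$ be positive integers. Put $L:=\sum_r\ell_r$, $\pi_r:=\prod_{h\le r}s(F_h)^{\ell_h}$ and $\pi:=\pi_I$. Assume that
\[
\pi\ge n^{-1/4}\qquad\text{and}\qquad\sum_{r=1}^I\frac{|F_r|}{n\,s(F_r)\,\pi_r}\le\frac1{100}.
\]
Then for $\theta:=L/4-300A-1$ we have $\mathbf{Pr}_\mu\big[\sum_i(y_i-\theta)^+\ge\pi n/20\big]\ge1/2$.
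\end{lem}

\begin{proof}
We first show that the cached bin is rarely very light:
\begin{equation}\label{eq:light}
\mathbf{Pr}_\mu[y_c<-300A]\le1/32 .
\end{equation}
Let $T:=\lfloor(300A-1)n\rfloor\ge297An$. If $t<T$ and $y^t_{c^t}<-300A$, then ball $t+1$ has height at most $0$. At most $\Delta^0$ balls placed after step $0$ can have such a height. So $T\cdot\mathbf{Pr}_\mu[y_c<-300A]\le\mathbf E_\mu[\Delta]\le8nA$, which gives~\eqref{eq:light}.

Now run the process for $w:=\lfloor n/4\rfloor$ consecutive \emph{windows} of $L$ steps. Split each window into \emph{stages} of lengths $\ell_1,\dots,\ell_I$. A window is
\begin{itemize}\itemsep0pt
\item \emph{lucky} if, for every $r$, all samples of stage $r$ lie in $F_r$;
\item \emph{spoiled at $0$} if the cached bin at its start has normalized load below $-300A$;
\item \emph{spoiled at $r\ge1$} if at least half of the balls of stage $r$ go to $F_r$, or if the cached bin at the end of stage $r$ lies in $F_r$.
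\end{itemize}
By Markov's inequality and~\eqref{eq:cacheinF}, a window is spoiled at $r\ge1$ with probability at most $3|F_r|/(n\,s(F_r))$. This event is independent of the samples in later stages, and those are as required for a lucky window with probability $\pi/\pi_r$. Together with~\eqref{eq:light}, a window is both lucky and spoiled with probability at most
\[
\pi\cdot\Big(\frac1{32}+\frac3{100}\Big)\le\frac\pi{16}.
\]
So with probability at least $3/4$ there are at most $w\pi/4$ such windows. The number of lucky windows is binomial with mean $w\pi\ge n^{3/4}/5$, so it is at least $w\pi/2$ with probability $1-o(1)$. Hence, with probability at least $1/2$, at least $w\pi/4\ge\pi n/20$ windows are lucky and not spoiled.

Consider such a window, and let $c$ be the cached bin at its start. Suppose $c$ is cached at the start of stage $r$. Throughout the stage the cached bin is $c$ or lies in $F_r$, so every ball goes to $c$ or to $F_r$. As the window is not spoiled at $r$, bin $c$ gets more than half of these balls and is cached at the end of the stage. By induction, $c$ gets more than $L/2$ balls in the window. Its initial load was at least $-300A$, so the window contains a ball of height greater than $L/2-300A$.

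After step $wL$ the average load is at most $L/4$. So at least $\pi n/20$ balls lie more than $\theta+1$ above the average. Bin $i$ holds at most $(y_i^{wL}-\theta)^+$ of them, and $y^{wL}$ is stationary.
\end{proof}

\subsection{Completing the Proofs of Theorems~\ref{thm:ab} and~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
For $3\le r\le R$ let $F_r:=\{1,\dots,j_r\}$ and $\ell_r:=\lfloor2^r/(8\lambda_{j_r})\rfloor$. Keep only the indices with $\ell_r\ge1$, in increasing order. For each of them,
\[
s(F_r)\ge s(F_r)^{\ell_r}\ge e^{-2^r/8},\qquad\pi_r\ge e^{-2^r/4}\ge n^{-1/4},\qquad|F_r|/n\le e^{-2^r}.
\]
Since $\sum_{r\ge3}e^{-5\cdot2^r/8}<1/100$, Lemma~\ref{lem:frequent} applies. It gives $g\ge\theta/2$, that is, $L\le8g+1200A+4$. This also holds if no index is kept, as then $L=0$.

The terms $r=0,1,2$ of $B$ sum to at most $7/\sigma_{j_0}$. This is at most $42A$, because $A\ge(n-j_0)^2/(2n^2\sigma_{j_0})\ge1/(6\sigma_{j_0})$. Hence
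\[
B\le42A+8L+8(R+1).
\]
Now $A=\Oh(g)$ by Lemma~\ref{lem:rare}, and $R+1=\Oh(g)$ by Theorem~\ref{thm:lower}. So $G\le3(A+B)=\Oh(g)$. As $g=\Omega(\log\log n)$, the claim follows from~\eqref{eq:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Let $j:=\lceil n/b\rceil$, so $j\le\min\{2n/b,\,2n/3\}$. Set $s_i:=1/(an)$ for $i>j$, and share the remaining mass equally among the bins of $F:=\{1,\dots,j\}$. This distribution is $(a,b)$-biased. Since $\sigma_h=(n-h)/(an)$ for $h\ge j$, we have $a/3\le A\le a$. By~\eqref{eq:transfer} it suffices to work under $\mu$. Let $b_0$ be a large absolute constant.

\textbf{Case 1 [$b\le b_0$]:} Lemma~\ref{lem:holes} gives $\mathbf E_\mu[\Delta^2]=\Oh(n^2A^2)$. By Lemma~\ref{lem:rare} and the Paley--Zygmund inequality, $\Delta\ge nA/512$ with probability $\Omega(1)$. In that case, for $\theta:=A/1024$ we have $\sum_i(y_i-\theta)^+\ge\Delta-n\theta\ge n/2048$. By Lemma~\ref{lem:boost}, with probability $\Omega(1)$ the gap is at least $\log_{\phi^2}\log n+a/3072-\Oh(1)$. This suffices, as $b$ is bounded.

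\textbf{Case 2 [$b>b_0$]:} Apply Lemma~\ref{lem:frequent} with the single set $F$ and $L:=\lfloor(a\log b)/8\rfloor$. As $s(F)\ge1-1/a\ge\max\{1/2,e^{-2/a}\}$, we have $\pi\ge b^{-1/4}\ge n^{-1/4}$ and $|F|/(n\,s(F)\pi)\le4b^{-3/4}\le1/100$. So with probability at least $1/2$,
\[
\sum_i(y_i-\theta)^+\ge\frac{n}{20b^{1/4}},\qquad\text{where }\theta\ge\frac{a\log b}{32}-302a .
\]
By Lemma~\ref{lem:boost}, with probability $1/2-o(1)$ the gap is at least $\log_{\phi^2}\log n+\theta-\Oh(\log\log b)$. For large $b_0$, this is at least $\log_{\phi^2}\log n+(a\log b)/64$.
\end{proof}

\section{Proofs for $(d,D)$-\Memory}\label{sec:dD}

\begin{framed}
\noindent\underline{$(d,D)$-\Memory{} Process:} The cache holds $D$ distinct bins, initially arbitrary. In each step, take $d$ independent samples from $s$. The candidates are the sampled and the cached bins. Allocate to a least loaded candidate, favoring a sampled bin in ties. Then cache $D$ distinct candidates of least load, breaking ties arbitrarily.
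\end{framed}

Let $\chi^t$ be the least load in the cache, so that (P1) and (P2) hold. A $k$-active step is now a hit if all its samples lie in $S_k$, which has probability $s(S_k)^d\le s(S_k)$. Section~\ref{sec:base} and Lemma~\ref{lem:decay} use only (P1), (P2) and this upper bound, so they remain valid.

The number $f$ satisfies $(f-1)(f-d)=dDf$ and $f>d+1$. Hence $P_r:=f^r$ and $Q_r:=(f-d)f^r$ satisfy $Q_r>P_r$ and
\begin{equation}\label{eq:PQ}
P_{r+1}=Q_r+dP_r,\qquad Q_{r+1}=Q_r+dDP_{r+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dD}, upper bound]
The case $b\ge n^{1/4}$ is unchanged, so let $b<n^{1/4}$. Put $p_r:=e^{-P_r}/100$ and $q_r:=e^{-Q_r}/100$, and let $r^*$ be the largest $r$ with $Q_r\le\frac12\log n$. Then $r^*\le\log_f\log n$ and $p_{r^*}\le n^{-1/(2f^2)}$. As in the proof of Theorem~\ref{thm:upper}, Lemma~\ref{lem:base} gives $\mathcal E_k(p_0,q_0)$, and Lemma~\ref{lem:decay} finishes from level $k+r^*$ within $\Oh(1)$ levels.

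It remains to prove the conclusion of Lemma~\ref{lem:step} for $(p,q):=(p_r,q_r)$ and $(p',q'):=(p_{r+1},q_{r+1})$, where $r<r^*$. Each use of Lemma~\ref{lem:binomial} below fails with probability $e^{-\Omega(n^{1/4})}$. A $k$-active step is a hit with probability at most $p^d$, and $p^dq\le p'/100$ by~\eqref{eq:PQ}. So $N_{k+1}^m\le p'\nu$.

Let $Z^t$ be the number of cached bins with load at least $k+1$ after step $t$. Then $D-Z^t$ is the minimum of $D$ and the number of candidates with load at most $k$ after the allocation. This has two consequences.
\begin{itemize}\itemsep0pt
\item $Z$ rises by at most $1$ per step. It rises only in a $k$-active step in which every sample is cached or lies in $S_{k+1}$. This has probability at most $(p'+D/\nu)^d\le(2p')^d$.
\item If $Z\ge1$, then $Z$ falls whenever some sample is uncached and outside $S_k$. This has probability at least $1-p-D/\nu\ge1/2$.
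\end{itemize}
Let $W_0:=V_k^m$, and for $1\le h\le D$ let $W_h$ count the steps $t\le m$ with $Z^{t-1}\ge h$. Put $v_h:=(48(2p')^d)^hq\nu$. This sequence is decreasing, and by~\eqref{eq:PQ} we have $v_D=(48/50^d)^Dq'\nu$. So $v_D\le q'\nu$ and $v_D=\Omega(n^{1/4})$.

We show by induction that $W_h\le v_h$; for $h=0$ this is part of $\mathcal E_k(p,q)$. Every rise of $Z$ from a value at least $h-1$ happens in a step counted by $W_{h-1}$. So there are at most $6(2p')^dv_{h-1}=v_h/8$ such rises. Since $(Z-h+1)^+$ starts at $0$, there are at most $v_h/8$ falls from values at least $h$. But $\lceil v_h\rceil$ steps with $Z\ge h$ would contain more than $v_h/8$ falls. Hence $W_h\le v_h$. In particular, $V_{k+1}^m=W_D\le q'\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dD}, lower bound]
Follow the proof of Lemma~\ref{lem:boost} with $\theta=-1$ and $\delta=1$, letting each sample select a token independently. Take $K:=2^{d+3}D$, $p_r:=Ke^{-\xi P_r}$ and $q_r:=Ke^{-\xi Q_r}$, where $\xi\ge1$ is a constant large enough that $p_0M\le u$. Let $r^*$ be the largest $r$ with $\xi Q_r\le\frac12\log n$, so $r^*=\log_f\log n-\Oh(1)$. By~\eqref{eq:PQ},
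\[
p_r^dq_r\ge Kp_{r+1},\qquad p_{r+1}^{dD}q_r\ge Kq_{r+1},\qquad p_{r+1}\le p_r/2 .
\]
The stopping times and the case $r=0$ of~\eqref{eq:tokens} are unchanged. The step from $r$ to $r+1$ is as follows.

Suppose that in a $(k+r)$-active step all $d$ samples select unmarked tokens of $\mathcal T$. By (P1), one of the sampled bins has load at least $k+r+1$ afterwards, and we mark its selected token. While fewer than $p_rM/2$ tokens are marked, this has probability at least $(p_r/2)^d$. Since $(q_rM/2)(p_r/2)^d\ge4p_{r+1}M$, at least $p_{r+1}M$ tokens are marked by step $T_{r+1}$, except with probability $e^{-\sqrt n/8}$.

Next, group the $(k+r)$-active steps after $T_{r+1}$ into \emph{blocks}. A block ends at its first step with a sample outside $S_{k+r+1}$. If it has no such step, it ends after $D$ steps and is \emph{successful}. The steps of a block are consecutive, and each block is successful with conditional probability at least $p_{r+1}^{dD}$. Each step of a successful block raises a cached bin of load $k+r$ if there is one, and no new such bin enters the cache. So the step after a successful block is $(k+r+1)$-active.

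The first $\lfloor q_rM/(3D)\rfloor\ge q_rM/(4D)$ blocks end before $T_r'$, and $p_{r+1}^{dD}q_rM/(4D)\ge4q_{r+1}M$. By Lemma~\ref{lem:binomial}, $T_{r+1}'\le T_r'$ except with probability $e^{-\sqrt n/8}$. This proves~\eqref{eq:tokens}, and the lower bound follows as before.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We determined the gap of \Memory{} up to an additive constant for every constant bias and every $m\ge n$. We also found the order of its dependence on the bias, and the order of the long-run expected gap for every sampling distribution with full support.

Some questions remain. Theorem~\ref{thm:general} is tight only up to constant factors, and it would be interesting to find the leading constant for individual skewed distributions, such as power laws with $0<\beta<1$. Our proofs also do not cover weighted balls or a cache that is reset periodically, since Lemma~\ref{lem:clock} relies on unit weights and on (P2).

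\appendix
\section{Elementary Tools and Inequalities}\label{sec:tools}

The first lemma combines domination by a binomial variable (cf.~\cite[Lemma~3.1]{ABKU99}) with the Chernoff bounds in~\cite[Chapter~4]{MU17}.

\begin{lem}\label{lem:binomial}
Let $X$ be the sum of $v$ indicator variables adapted to a filtration.
\begin{enumerate}\itemsep0pt
\item[(i)] If each equals $1$ with conditional probability at most $p$, then $\Pro{X\ge x}\le2^{-x}$ for all $x\ge6pv$.
\item[(ii)] If each equals $1$ with conditional probability at least $p$, then $\Pro{X\le x/2}\le e^{-x/8}$ for all $0\le x\le pv$.
\end{enumerate}
\end{lem}

We apply this to the first $v$ steps of a given kind, such as the $k$-active ones. Sometimes the bound on the conditional probability holds only while some condition is true. We then replace all indicators after the condition first fails by $0$ in (i) and by $1$ in (ii). This changes nothing on the event that the condition holds throughout.

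\begin{lem}\label{lem:birthday}
For any distribution $s$ on $n$ bins and any $w\le n$, the probability that $w$ independent samples are distinct is at most $e^{-w(w-1)/(2n)}$.
\end{lem}

\begin{proof}
The probability is $w!$ times the $w$-th elementary symmetric polynomial of $s$. By Maclaurin's inequality it is at most $w!\binom nw n^{-w}=\prod_{h<w}(1-h/n)$.
\end{proof}

We also use the Paley--Zygmund inequality: $\Pro{X\ge\Ex X/2}\ge\Ex X^2/(4\,\mathbf E[X^2])$ for $X\ge0$ with $0<\mathbf E[X^2]<\infty$.

\end{document}
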